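# Ordering of Heavy Quarkonium Survival Factors in Nuclei

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the coherent precursor model, all quarkonium states formed from one precursor have the same nuclear survival factor. We propagate an $S$-wave precursor with the full singlet–octet equations of two-gluon exchange, for three colors and to all orders in the nuclear thickness. For a frozen pair separation and a quadratic dipole cross section, we prove that the equality is replaced by a strict ordering: the directly produced $2S$ state survives better than the $1S$ state whenever the color-octet fraction is at most $3/4$. This holds for every nondecreasing potential, every nonincreasing precursor profile with positive $2S$ overlap, and every nuclear density. For a nearly pure octet precursor the ordering can be reversed.

## 1. Introduction

Quarkonium suppression can signal a quark-gluon plasma [1] only if the suppression in cold nuclear matter is understood. Ratios of excited to ground states are useful for this purpose, because effects common to all states cancel in them.

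Wong [2] described the newly produced $Q\bar Q$ pair as a coherent admixture of color states. He assigned it a single absorption cross section, $f^{(1)}\sigma^{(1)}+f^{(8)}\sigma^{(8)}$, and projected it onto bound states after the absorption. The survival factors $S_n$ of all states are then equal, and $\psi'/(J/\psi)$ is independent of the mass number $A$.

The interaction, however, depends on the size of the pair. Kopeliovich and Zakharov [3] found that removing the large configurations can enhance the $\psi'$, whose wave function has a node. Hüfner and Kopeliovich [4] found a 5–10% relative enhancement in $pA$ collisions, for several trial wave packets and with absorption alone. Color exchange also regenerates singlets and converts octets into singlets, and its evolution equations are known [5–7]. In Ref. [5] they were used to first order in the conversion. Kopeliovich, Schmidt and Siddikov [8] kept single- and double-step production, including a $P$-wave octet, and obtained a *stronger* suppression of the $\psi'$. Other work attributes the stronger suppression to comovers or to late soft exchanges [9,10].

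These signs come from calculations with particular wave functions or truncated color dynamics. We know of no result that fixes the sign for a general potential when all color exchanges are retained. Under the assumptions of Sections 2 and 3, we shall prove

$$
f^{(8)}\le \tfrac34\quad\Longrightarrow\quad
\frac{\sigma(pA\to 2S\,X)}{\sigma(pA\to 1S\,X)}>
\frac{\sigma(pN\to 2S\,X)}{\sigma(pN\to 1S\,X)} ,
\tag{1}
$$

together with a lower bound on the excess. The node mechanism and the evolution equations are taken from the works above. The new ingredient is a monotonicity property of the exact three-color propagator, derived in Section 4.

## 2. Production process

Let the singlet bound states be eigenfunctions of $-\nabla^2/m_Q+V(r)$. We assume that $V$ is continuous and nondecreasing for $r>0$, is at most Coulomb-singular at the origin, and binds at least two $S$ states. The Cornell, logarithmic and confining power-law potentials are examples. The $S$-wave functions $\psi_n$ are real, with $\psi_n(0)>0$.

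We need two consequences of standard Sturm arguments (see [11] for such methods). First,

$$(r^2\psi_1')'=m_Qr^2(V-E_1)\psi_1 .$$

The right side changes sign once, from negative to positive, and $r^2\psi_1'$ vanishes at $0$ and $\infty$. Hence $\psi_1$ is nonincreasing.

Second, let $\chi_n=r\psi_n$ and $W=\chi_1\chi_2'-\chi_2\chi_1'$. Then $W'=-m_Q(E_2-E_1)\chi_1\chi_2$. Since $\chi_2$ has one node and $W$ vanishes at both ends, $W<0$ for $r>0$. Therefore

$$h(r)=\psi_2(r)/\psi_1(r)\quad\text{is strictly decreasing.}\tag{2}$$

The precursor is the $S$-wave state

$$
\Phi(\mathbf r)=\phi(r)\Big(\sqrt{f^{(1)}}\,|1\rangle+\sqrt{f^{(8)}}\,|8\rangle\Big),
\qquad w=\frac{f^{(8)}}{f^{(1)}},
\tag{3}
$$

where $f^{(1)}+f^{(8)}=1$ and $f^{(1)}>0$. We assume that $\phi$ is normalizable, nonnegative and nonincreasing, and that $\langle\psi_2|\phi\rangle>0$. The last condition holds if $\phi$ lies inside the node of $\psi_2$. It also holds if $\phi/\psi_1$ is strictly decreasing, by Eq. (2) and the orthogonality of $\psi_1$ and $\psi_2$.

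As in the lowest order of Ref. [2], the direct yield of a state is obtained by projecting the outgoing pair onto $\psi_n|1\rangle$.

## 3. Interaction of the precursor with nucleons

We work in the setting of Refs. [2,4]. The precursor is created on one nucleon, with probability proportional to the nuclear density, and then crosses the rest of the nucleus. Its energy is high enough that its separation is frozen during the crossing. The two quarks carry equal momentum fractions.

We integrate over the total transverse momentum. The pairs in the amplitude and in its conjugate then have the same center, with transverse separations $\mathbf r_\perp$ and $\mathbf r'_\perp$.

The average over the target is invariant under color rotations. By Schur's lemma, singlet–octet cross terms and the orientation of the octet do not affect the yield. Let $\rho_1$ and $\rho_8$ be the color traces of the density matrix in the two sectors. After a thickness $T$, measured in nucleons per unit area, the vector $(\rho_1,\rho_8/\sqrt8)$ is multiplied by $e^{-T\Sigma}$, where [5,7]

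$$
\Sigma=\begin{pmatrix}
s_0/2&-(s_+-s_-)/(2\sqrt8)\\
-(s_+-s_-)/(2\sqrt8)&(7s_-+2s_+-s_0)/16
\end{pmatrix}.
\tag{4}
$$

Here $s_0=\sigma(\mathbf r_\perp)+\sigma(\mathbf r'_\perp)$, $s_\pm=2\sigma\big((\mathbf r_\perp\pm\mathbf r'_\perp)/2\big)$, and $\sigma$ is the dipole–nucleon cross section. The size-independent octet cross section of Ref. [2] has canceled, because scattering deflects a pointlike octet without removing it.

We use the color-transparency form $\sigma=Cr_\perp^2$ and define

$$
\mathbf x=\sqrt{CT}\,\mathbf r_\perp,\quad \mathbf x'=\sqrt{CT}\,\mathbf r'_\perp,\quad
u=\mathbf x^2,\quad u'=\mathbf x'^2,\quad a=u+u',\quad p=\mathbf x\cdot\mathbf x' .
$$

Thus $|p|\le a/2$, and

$$
M=T\Sigma=\begin{pmatrix}a/2&-p/\sqrt8\\-p/\sqrt8&7a/32-5p/16\end{pmatrix}.
\tag{5}
$$

With $g_n=\psi_n\phi$, the yield is

$$
Y_n(T)=f^{(1)}\!\int d^3r\,d^3r'\,g_n(r)g_n(r')K_w,
\qquad
K_w=(e^{-M})_{11}+\frac w{\sqrt8}(e^{-M})_{12}.
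\tag{6}
$$

The kernel $f^{(1)}K_w$ is the target average of $D(\mathbf r)D(\mathbf r')^*$, where $D$ is the amplitude for the pair to leave as a singlet in a given gluon field. Hence $K_w$ is bounded and positive semidefinite. Keeping absorption alone would replace it by $K_{\rm abs}=e^{-a/2}$.

## 4. Propagation of the precursor in nuclear matter

Let $T_A(\mathbf b)$ be the full thickness at impact parameter $\mathbf b$. For any density profile, the thickness ahead of the production point is uniformly distributed on $[0,T_A(\mathbf b)]$. The survival factor is therefore

$$
S_n=\frac1A\int d^2b\int_0^{T_A(\mathbf b)}dT\,\frac{Y_n(T)}{Y_n(0)} .
\tag{7}
$$

We show that this average turns a decreasing function of $r'_\perp$ into a decreasing function of $r_\perp$. It is enough to treat the indicator function of a disc.

Write $\bar K(u,u')$ for the average of a kernel over the angle between $\mathbf x$ and $\mathbf x'$, and define

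$$
\begin{aligned}
F[K](u,U)&=-u\,\partial_u\int_0^Udu'\int_0^1d\lambda\,\bar K(\lambda u,\lambda u')\\
&=U\int_0^1\bar K(\lambda u,\lambda U)\,d\lambda-\int_0^U\bar K(u,u')\,du' .
\end{aligned}
\tag{8}
$$

To obtain the second line, put $J(u,U)=\int_0^U\bar K\,du'$. The double integral equals $\int_0^1J(\lambda u,\lambda U)\,d\lambda/\lambda$, and $u\partial_u=\lambda\partial_\lambda-U\partial_U$ when acting on $J(\lambda u,\lambda U)$.

We need $F[K_w]>0$. Since $K_w$ is affine in $w$, we shall bound $F$ at $w=0$ and at $w=7/2$ and then interpolate.

### Poisson expansion

Let

$$P_l(y)=e^{-y}y^l/l!,\qquad Q_l(y)=\sum_{k\ge l}P_k(y).$$

Then $P_l'=P_{l-1}-P_l$ and $Q_{l+1}'=P_l$, with $P_{-1}=0$. Consider a kernel

$$
K=\sum_{j\ge0}p^j\int e^{-\alpha a}\,m_j(d\alpha),
\qquad
\nu_j(d\alpha)=\frac{j!\,m_j(d\alpha)}{\alpha(2\alpha)^j},
\tag{9}
$$

with nonnegative measures $m_j$ on $0<\alpha\le\frac12$. Odd powers of $p$ average to zero, and $p^{2l}$ averages to $(uu')^l(2l)!/(4^l\,l!^2)$. Therefore

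$$
\bar K=\sum_{l\ge0}\int\nu_{2l}(d\alpha)\,\alpha P_l(\alpha u)P_l(\alpha u').
\tag{10}
$$

A single term $\alpha P_l(\alpha u)P_l(\alpha u')$ contributes to Eq. (8) the amount

$$
\begin{aligned}
&\int_0^\alpha d\beta\,\Big\{UP_l(\beta u)P_l(\beta U)-\partial_\beta\big[P_l(\beta u)Q_{l+1}(\beta U)\big]\Big\}\\
&\qquad=\int_0^\alpha d\beta\,u\,\big[P_l(\beta u)-P_{l-1}(\beta u)\big]Q_{l+1}(\beta U).
\end{aligned}
$$

In terms of the tails $\Theta_l(\beta)=\nu_{2l}([\beta,\frac12])$, the sum is

$$
F[K]=\int_0^{1/2}d\beta\;u\sum_{l\ge0}P_l(\beta u)\big[\Theta_l\,Q_{l+1}(\beta U)-\Theta_{l+1}\,Q_{l+2}(\beta U)\big].
\tag{11}
$$

The total masses of the $\nu_j$ will be uniformly bounded, so these sums converge absolutely. For $K_{\rm abs}$, the only nonzero measure is $\nu_0=2\delta_{1/2}$, and

$$
F_0\equiv F[K_{\rm abs}]=2\int_0^{1/2}u\,e^{-\beta u}(1-e^{-\beta U})\,d\beta>0 .
\tag{12}
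$$

Both bounds below rest on the following inequality. If $\frac12\ge\alpha_1\ge\alpha_2\ge\dots>0$, then

$$
\sum_{l\ge1}P_l(\alpha_lu)\,Q_{l+1}(\alpha_lU)\le F_0 .
\tag{13}
$$

To prove it, take independent Poisson processes $N$ and $N'$ with rates $u$ and $U$. Let $E$ be the event that $N(\frac12)\ge1$ and that the first of all arrivals belongs to $N'$. Equation (12) says that $F_0=2\Pr(E)$.

The $l$-th term of Eq. (13) is the probability of

$$E_l=\{N(\alpha_l)=l,\ N'(\alpha_l)>l\}.$$

These events are disjoint, because $N(\alpha_l)$ is nonincreasing in $l$. Given $N(\alpha_l)=l$ and $N'(\alpha_l)=j>l$, the first arrival belongs to $N'$ with probability $j/(j+l)>\frac12$. Hence $\Pr(E_l)\le2\Pr(E_l\cap E)$, and summing over $l$ proves Eq. (13).

We shall parametrize $\alpha$ by $t\in[0,1]$ or $v\in[0,1]$:

$$
\alpha=\frac{1-t}2+\frac{7t}{32}=\frac7{14+18v},\qquad
t=\frac{32}7\alpha v,\qquad 1-t=2\alpha(1-v),\qquad dt=\frac{64}7\alpha^2dv .
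\tag{14}
$$

### The singlet precursor, $w=0$

Let $\lambda_-\le a/2\le\lambda_+$ be the eigenvalues of $M$. The spectral measure of the first basis vector has mean $a/2$ and variance $p^2/8$. Newton's interpolation formula gives

$$
K_0=K_{\rm abs}+K_{\rm reg},\qquad
K_{\rm reg}=\frac{p^2}8\,\Delta(\lambda_-,\lambda_+,a/2),
$$

where $\Delta$ is the second divided difference of $e^{-\lambda}$:

$$
\Delta(y_0,y_1,y_2)=\int_{t_1,t_2\ge0,\ t_1+t_2\le1}
e^{-(1-t_1-t_2)y_0-t_1y_1-t_2y_2}\,dt_1\,dt_2 .
$$

It is positive and decreasing in each argument.

Put $\lambda_0=\frac7{32}(a-2p_+)$, where $p_+=\max(p,0)$. The matrix $M-\lambda_0$ has nonnegative diagonal entries, and

$$
\det(M-\lambda_0)=
\begin{cases}
9p(a-2p)/256,&p\ge0,\\[2pt]
45a|p|/512-p^2/8,&p<0 .
\end{cases}
$$

Both expressions are nonnegative, so $\lambda_-\ge\lambda_0$. Replacing $\lambda_-$ by $\lambda_0$ and $\lambda_+$ by $a/2$, we find

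$$
0\le K_{\rm reg}\le\frac{p^2}8\int_0^1dt\,(1-t)\,e^{-\alpha a+7tp_+/16}.
$$

The angular average is unchanged by symmetrization in $p$. For $c=(1+\sqrt2)/2$ we have $(e^y+1)/2\le c\cosh y$, because $(c-1)e^y+ce^{-y}\ge2\sqrt{c(c-1)}=1$. Thus $\bar K_{\rm reg}$ is at most the angular average of

$$
\frac{c\,p^2}8\int_0^1dt\,(1-t)\,e^{-\alpha a}\cosh\frac{7tp}{16}.
$$

By Eqs. (9) and (14), this majorant has $\nu_0=0$ and

$$
\nu_{2l}=\frac{4c}7\;2l(2l-1)\,v^{2l-2}(1-v)\,dv,\qquad l\ge1 .
$$

Apart from the factor $4c/7$, these are probability distributions. The ratio of successive densities is proportional to $v^2$, so each quantile of $v$ is nondecreasing in $l$. The corresponding values of $\alpha$ are nonincreasing in $l$.

We may therefore apply Eq. (13) at each quantile and integrate over quantiles. This gives

$$\int_0^U\bar K_{\rm reg}\,du'\le\frac{4c}7F_0 .$$

The other contribution of $K_{\rm reg}$ to Eq. (8) is nonnegative. Hence

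$$
F[K_0]\ge\Big(1-\frac{4c}7\Big)F_0=\frac{5-2\sqrt2}7\,F_0 .
\tag{15}
$$

### The admixture $w=7/2$

Expand $e^{-M}$ in its off-diagonal element, and let $t$ be the fraction of the path spent as an octet. Integrating over the positions of the transitions at fixed $t$ gives

$$
K_w=e^{-a/2}+\int_0^1dt\,e^{-\alpha a}G_t(p),
$$

$$
G_t(p)=e^{5tp/16}\sum_{k\ge0}\frac{[t(1-t)p^2/8]^k}{k!^2}\Big(\frac kt+\frac{wp}8\Big).
\tag{16}
$$

All Taylor coefficients in $p$ are nonnegative. Thus $K_w$ has the form (9), and $\bar K_w>0$.

For small $q$, and apart from $\nu_0=2\delta_{1/2}$,

$$
\sum_{j\ge1}q^j\nu_j=2\,dt\int_0^\infty e^{-2\alpha\lambda}G_t(\lambda q)\,d\lambda
=\frac q4\,\frac{2(1-t)q+wz}{\big[z^2-t(1-t)q^2/2\big]^{3/2}}\,dt ,
$$

where $z=2\alpha-5tq/16$. The sum over $k$ follows from $\sum_k\binom{2k}ky^k=(1-4y)^{-1/2}$ and its derivative. At $w=7/2$, the substitution (14) gives

$$
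\sum_{j\ge1}q^j\nu_j=\frac{2q}7\,\frac{7+4q-9vq}{R^{3/2}}\,dv,
\qquad
R=\Big(1-\frac{5vq}7\Big)^2-\frac87v(1-v)q^2 .
\tag{17}
$$

Let $\tau_j(v)$ be the $\nu_j$-mass of the interval $[0,v]$, and put $\gamma=2-9v/7$. Integration yields

$$
\sum_{j\ge0}q^j\tau_j(v)=\frac{1+(1-\gamma q)R^{-1/2}}{1-q}.
\tag{18}
$$

Indeed, both sides equal $2$ at $v=0$. With $y=9vq/7$, we have $R=1-\frac29(5+4q)y+y^2$ and

$$
\partial_y\big[(1-2q+y)R^{-1/2}\big]=\tfrac29(1-q)(7+4q-7y)R^{-3/2},
$$

which reproduces Eq. (17).

Now $R^{-1/2}=\langle(1-q\xi)^{-1}\rangle_\theta$, where $\theta$ is uniformly distributed and

$$\xi=\frac{5v}7+\sqrt{\frac{8v(1-v)}7}\,\cos\theta .$$

We have $|\xi|\le1$, since $(1-5v/7)^2-8v(1-v)/7=(1-9v/7)^2$. Equation (18) gives $\tau_j-\tau_{j-1}=\langle\xi^{j-1}(\xi-\gamma)\rangle_\theta$ for $j\ge1$. Consequently,

$$
\Theta_{l+1}-\Theta_l=\tau_{2l+2}-\tau_{2l}
=\big\langle\xi^{2l}(1+\xi)(\xi-\gamma)\big\rangle_\theta ,
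\tag{19}
$$

where $\beta=7/(14+18v)$.

At $v=1$ we have $\xi=\gamma$, so every $\nu_j$ has total mass $2$. The difference (19) therefore vanishes for $\beta\le7/32$. It is nonpositive for $v\le7/9$, where $\gamma\ge1$. Only $7/9<v<1$ can contribute negatively to Eq. (11).

In this interval, $\xi>\gamma$ implies $\xi^2>25/49>\frac12$. For $\frac12\le y\le1$,

$$(l+1)y^l(1-y)\le\tfrac12 .$$

This is immediate for $l=0$, and for $l\ge1$ the maximum is $[l/(l+1)]^l\le\frac12$. Taking $y=\xi^2$, we obtain

$$
(l+1)(\Theta_{l+1}-\Theta_l)\le\frac12\Big\langle\Big(\frac{1-\gamma}{1-\xi}-1\Big)_+\Big\rangle_\theta .
$$

The ratio inside is a Poisson kernel:

$$
\frac{1-\gamma}{1-\xi}=\frac{1-s^2}{1-2s\cos\theta+s^2},
\qquad s^2=\frac{7(1-v)}{2v}.
$$

It exceeds $1$ for $|\theta|<\theta_0=\arccos s$, and its integral from $0$ to $\theta_0$ is $\pi-\theta_0$. The average of the positive part is therefore $(2/\pi)\arcsin s\le s$. Thus

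$$
\Theta_{l+1}-\Theta_l\le\frac{s}{2(l+1)} .
\tag{20}
$$

Since $Q_{l+1}\ge Q_{l+2}$, the bracket in Eq. (11) is at least $-(\Theta_{l+1}-\Theta_l)_+\,Q_{l+2}$. We insert Eq. (20), use $uP_l(\beta u)/(l+1)=P_{l+1}(\beta u)/\beta$, and apply Eq. (13) with every $\alpha_l$ equal to $\beta$. Because $|d\beta|/\beta=9\,dv/(7+9v)$,

$$
F[K_{7/2}]\ge-F_0\int_{7/9}^1\frac s2\,\frac{9\,dv}{7+9v}
\ge-\frac9{28}F_0\int_{7/9}^1\sqrt{\frac{9(1-v)}2}\,dv=-\frac{F_0}{21}.
\tag{21}
$$

### General admixture

We have $K_w=(1-2w/7)K_0+(2w/7)K_{7/2}$. For $0\le w\le7/2$, Eqs. (15) and (21) give

$$
F[K_w]\ge\eta(w)F_0,\qquad
\eta(w)=\Big(1-\frac{2w}7\Big)\frac{5-2\sqrt2}7-\frac{2w}{147}.
\tag{22}
$$

The function $\eta$ is decreasing, and $\eta(3)=(3-2\sqrt2)/49>0$. Hence $\eta>0$ for all $w\le3$, that is, for $f^{(8)}\le3/4$.

This range is close to the largest possible for the positivity of $F$. As $U\to\infty$, the first term of Eq. (8) tends to $2$. If then $u\to\infty$ at fixed $\mathbf y=\mathbf x-\mathbf x'$, the lower eigenvalue of $M$ tends to $\mathbf y^2/4$ and its eigenvector to $(1,\sqrt8)/3$. Thus $K_w\to\frac19(1+w)e^{-\mathbf y^2/4}$. The bound $M\ge\mathbf y^2/8$ justifies both limits by dominated convergence, and

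$$F[K_w]\to2-\tfrac49(1+w).$$

This limit is negative when $f^{(8)}>7/9$.

## 5. Consequences for quarkonium ratios

Let $\langle\cdot\rangle$ and $\mathrm{Cov}$ denote the mean and covariance in the probability measure $g_1\,d^3r/\int g_1\,d^3r$. By assumption $\langle h\rangle>0$. Let $\mathcal K(\mathbf r,\mathbf r')$ be $K_w$ averaged over production points as in Eq. (7). Let $k(r_\perp)$ be the mean of $\mathcal K$ over $\mathbf r'$, and define $k_{\rm abs}$ in the same way from $K_{\rm abs}$.

Since $g_1$ is nonincreasing, its transverse projection $\int g_1\,dz'$ is a positive superposition of indicator functions of centered discs. Equations (8), (12) and (22) show that $k_{\rm abs}$ is strictly decreasing in $r_\perp$ and that $k-\eta k_{\rm abs}$ is nonincreasing. Their averages over the direction of $\mathbf r$ have the same properties as functions of $r$.

Two nonincreasing functions of $r$ have nonnegative covariance (Chebyshev's inequality), and the covariance is positive if both are strictly decreasing. With Eq. (2), this gives

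$$
\mathrm{Cov}(h,k)\ge\eta(w)\,\mathrm{Cov}(h,k_{\rm abs})>0 .
\tag{23}
$$

Let $B(f_1,f_2)$ be the mean of $f_1(r)\,\mathcal K(\mathbf r,\mathbf r')\,f_2(r')$ over both arguments. This form is positive semidefinite, and

$$
S_1=B(1,1)>0,\qquad
S_2=\frac{B(h,h)}{\langle h\rangle^2},\qquad
B(h,1)=\langle h\rangle S_1+\mathrm{Cov}(h,k).
$$

The Cauchy–Schwarz inequality $B(h,h)B(1,1)\ge B(h,1)^2$ now gives the main result.

**Theorem.** *Under the assumptions of Sections 2 and 3, for every nucleus and every $f^{(8)}\le3/4$,*

$$
\boxed{\;
\frac{S_2}{S_1}\;\ge\;\left[1+\eta(w)\,\frac{\mathrm{Cov}(h,k_{\rm abs})}{\langle h\rangle\,S_1}\right]^2>1 .\;}
\tag{24}
$$

This proves Eq. (1). No expansion in the thickness, in the number of color conversions, or in $1/N_c$ has been made. The range of $f^{(8)}$ contains the 10–20% estimated in Ref. [2]. It also contains $5/7$, the octet fraction of the $S$-wave pair produced by gluon fusion at threshold [12].

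The ordering extends to higher states. Suppose that $\phi$ vanishes beyond the first node of $\psi_n$. On that region the Wronskian argument of Section 2 makes $\psi_{j+1}/\psi_j$ positive and strictly decreasing for every $j<n$. By induction, each $g_j$ is nonnegative and nonincreasing. Repeating the proof with $g_j$ in place of $g_1$ gives

$$S_1<S_2<\dots<S_n .\tag{25}$$

The size of the effect is easily seen for a thin target. With an overbar now denoting the average over production points, Eq. (6) gives

$$
S_n=1-\sigma_n\overline T+O(T^2),\qquad
\sigma_n=C\,\frac{\int g_n\,r_\perp^2\,d^3r}{\int g_n\,d^3r}.
\tag{26}
$$

The effective absorption cross section $\sigma_n$ depends on the final state and is independent of $f^{(8)}$. Chebyshev's inequality gives $\sigma_2<\sigma_1$. For an oscillator with $\psi_1\propto e^{-r^2/2r_B^2}$ and a precursor $\phi\propto e^{-r^2/2r_0^2}$ with $r_0<r_B$,

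$$\frac{\sigma_2}{\sigma_1}=1-\frac43\,\frac{r_0^2}{r_B^2-r_0^2},$$

which is $5/9$ at $r_0=r_B/2$. Wong's equality is recovered as $r_0\to0$.

Some restriction on the octet fraction is necessary. Write $S_n=S_n|_{w=0}+wS_n^{\rm conv}$. By Eq. (5), the angular average of $(e^{-M})_{12}/\sqrt8$ begins with $5uu'/512$, so

$$S_n^{\rm conv}=\frac5{512}\,\sigma_n^2\,\overline{T^2}+O(T^3).$$

If $\phi$ lies inside the node of $\psi_2$, then $0<\sigma_2<\sigma_1$. For a sufficiently thin target it follows that $S_2^{\rm conv}<S_1^{\rm conv}$. For that target, $S_2<S_1$ once $f^{(8)}$ is close enough to $1$. The admixture at which the sign changes is not determined here, beyond the fact that it exceeds $3/4$.

Measurements find a stronger suppression of the $\psi'$ than of the $J/\psi$ [13]. According to Eq. (24), no choice of potential, precursor profile or nuclear density within our assumptions can give that sign for direct production with $f^{(8)}\le3/4$. An explanation must use something outside them. The possibilities include a larger octet fraction, formation inside the nucleus, a coherence length comparable to the nuclear size, a nonquadratic dipole cross section, other partial waves, feed-down, gluon emission after the nucleus, and comovers. The theorem makes no statement about these. In particular, it does not conflict with Ref. [8], which has a long coherence length and a $P$-wave octet contribution.

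In conclusion, when the color evolution of a frozen $S$-wave precursor is treated exactly, the $2S/1S$ ratio depends on the target. For octet fractions up to $3/4$, it is strictly larger on every nucleus than on a free nucleon.
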